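\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{corollary}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{question}[teor]{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[teor]{Definition}
\newtheorem{example}[teor]{Example}
\newtheorem{remark}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\esc}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Brunn-Minkowski inequalities beyond product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritor\'e and Yepes Nicol\'as proved the Brunn-Minkowski inequality with exponent $1/n$ for weakly unconditional subsets of $\R^n$ and products of one-dimensional measures with positively decreasing densities. We show that the product structure can be dispensed with: the $k$-th factor of the density may be any suitably normalized quasi-concave, weakly unconditional function of the first $k$ coordinates. This covers the densities $(1-|x|^2)_+^\beta$, their $\ell_p$ analogues and a large determinantal family. Among the densities $(1-\tau\|x\|_p^p)_+^{1/\tau}$ with $p\ge1$ and $n\ge2$, the inequality holds precisely when $\tau\ge0$. It can fail for unconditional log-concave measures, even for two squares.

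We also extend the theorem of the same authors on product metric measure spaces to skew products and non-linear exponents. Finally, we prove the Gaussian Brunn-Minkowski inequality for convex sets containing their projections onto the hyperplanes of any decomposition of the identity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We write $\vol$ for Lebesgue measure on $\R^n$ ($\vol_1$ on the line), $|\cdot|$ for the Euclidean norm and $\B$ for its closed unit ball. The orthogonal projection of a set $A$ onto a subspace $H$ is $A|H$, and $e_1,\dots,e_n$ is the canonical basis.

The sets that concern us most are the \emph{weakly unconditional} ones, namely those $A\subset\R^n$ with $A|e_i^\perp\subset A$ for $i=1,\dots,n$. They need not be convex, symmetric or even connected. Accordingly, a function $f:\R^n\longrightarrow\R_{\ge0}$ is weakly unconditional if
\[
f(\epsilon_1x_1,\dots,\epsilon_nx_n)\ge f(x)\quad\text{for all }x\in\R^n,\ \epsilon\in\{0,1\}^n.
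\]
It is \emph{quasi-concave} if its superlevel sets are convex. A non-negative function on $\R$ is \emph{positively decreasing} if it is non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$.

The classical Brunn-Minkowski inequality says that $\mu=\vol$ satisfies
\begin{equation}\label{e:BM}
\mu\bigl((1-\la)A+\la B\bigr)^{1/n}\ge(1-\la)\mu(A)^{1/n}+\la\mu(B)^{1/n}
\end{equation}
for $\la\in(0,1)$ and non-empty $A,B\subset\R^n$, whenever the three sets are measurable (see \cite{G}). For other measures one has to restrict the position of the sets. Gardner and Zvavitch \cite{GZ} asked whether the standard Gaussian measure $\gamma_n$ satisfies \eqref{e:BM} for convex sets containing the origin, and Nayar and Tkocz \cite{NT} showed that it does not. On the positive side, Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} obtained \eqref{e:BM} for unconditional sets and unconditional product measures with decreasing densities. Ritor\'e and Yepes Nicol\'as then removed all symmetry from that result.

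\begin{theorem}[{\cite[Theorem~1.3]{RY}}]\label{t:RY}
If $\mu$ has density $\phi_1(x_1)\cdots\phi_n(x_n)$, with every $\phi_i$ positively decreasing, then \eqref{e:BM} holds for all non-empty weakly unconditional measurable sets $A,B$ for which $(1-\la)A+\la B$ is measurable.
\end{theorem}

Much has since been learned about \emph{origin-symmetric convex} sets. For them, \eqref{e:BM} was proved for $\gamma_n$ by Eskenazis and Moschidis \cite{EM}, and for rotationally invariant log-concave measures by Cordero-Erausquin and Rotem \cite{CR}. The recent preprint \cite{OA} presents a proof of the log-Brunn-Minkowski conjecture, which by \cite{Sa,LMNZ} gives \eqref{e:BM} for every even log-concave measure.

Less is known without symmetry. For $\gamma_n$, the exponent $1/(2n)$ is valid for convex sets containing the origin \cite{KL} and for star bodies \cite{AR}. The best exponent for convex bodies containing the origin, which is smaller than $1/n$ when $n\ge2$, was determined by Yang \cite{Y}. The exponent $1/n$ is valid for convex sets with a common Gaussian barycenter, by work of Han and Zhu reported in \cite{MNT}, where the centered case is also proved and extended. Theorem \ref{t:RY} has $L_p$ and functional versions (see \cite{RX,vH}), but these still concern product measures.

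The product assumption cannot simply be deleted \cite[Remark~4.1]{RY}. Nor can it be traded for log-concavity and symmetry of the measure, as we shall see in Example \ref{ex:squares}. One is thus led to the following problem.

\begin{question}\label{q}
Which non-product measures satisfy \eqref{e:BM} for all weakly unconditional sets?
\end{question}

Theorem \ref{t:RY} trivially passes to the restriction of $\mu$ to a weakly unconditional convex set. We are not aware of other examples in the literature. Here we provide a large class of them.

\begin{definition}\label{d:cqc}
A function $\phi:\R^n\longrightarrow\R_{\ge0}$ is \emph{conditionally quasi-concave} if
\[
\phi(x)=c\,\psi_1(x_1)\,\psi_2(x_1,x_2)\cdots\psi_n(x_1,\dots,x_n),
\]
where $c>0$ and the Borel functions $\psi_k:\R^k\longrightarrow[0,1]$ satisfy:
\begin{enumerate}
\item[i)] $\psi_k$ is quasi-concave,
\item[ii)] $\psi_k$ is weakly unconditional,
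\item[iii)] $\psi_k(x_1,\dots,x_{k-1},0)\in\{0,1\}$ for all $x_1,\dots,x_{k-1}$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{teor}\label{t:main}
Let $\mu$ be a measure on $\R^n$ with a conditionally quasi-concave density. Let $\la\in(0,1)$, and let $A,B\subset\R^n$ be non-empty weakly unconditional measurable sets for which $(1-\la)A+\la B$ is measurable. Then
\[
\mu\bigl((1-\la)A+\la B\bigr)^{1/n}\ge(1-\la)\mu(A)^{1/n}+\la\mu(B)^{1/n}.
\]
\end{teor}

Theorem \ref{t:RY} is the case $\psi_k=\phi_k(x_k)/\phi_k(0)$. A first new example, for any $\beta>0$, is
\[
(1-|x|^2)_+^\beta=\prod_{k=1}^n\Bigl(1-\frac{x_k^2}{1-x_1^2-\dots-x_{k-1}^2}\Bigr)_+^\beta,
\]
where a factor is read as $0$ if its denominator is not positive. The superlevel sets of the factors are ellipsoids. For this density the Borell-Brascamp-Lieb inequality \cite{Bo,BL} yields only the exponent $1/(n+\beta)$. When $\beta=(N-n-2)/2$ it describes, up to a constant, the first $n$ coordinates of a random point of the unit sphere of $\R^N$. So we obtain a spherical counterpart of the Gaussian inequality in \cite{RY}.

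A differential criterion, Proposition \ref{p:criterion}, produces many further examples, and in a natural one-parameter family it gives the exact range of validity.

\begin{corollary}\label{c:examples}
\leavevmode
\begin{enumerate}
\item[i)] Let $v_1,\dots,v_n:\R\longrightarrow\R_{\ge0}$ be convex functions vanishing at $0$, let $P_1,\dots,P_n$ be positive semidefinite $m\times m$ matrices, and let $\beta>0$ and $b_i\ge0$. The conclusion of Theorem \ref{t:main} holds for the density equal to
\[
\det\Bigl(I-\sum_{i=1}^nv_i(x_i)P_i\Bigr)^{\beta}\exp\Bigl(-\sum_{i=1}^nb_iv_i(x_i)\Bigr)
\]
where the matrix is positive definite, and to $0$ elsewhere.
\item[ii)] Let $n\ge2$, $p\ge1$ and $\tau\in\R$. The conclusion of Theorem \ref{t:main} holds for the density $(1-\tau\|x\|_p^p)_+^{1/\tau}$, read as $e^{-\|x\|_p^p}$ for $\tau=0$, if and only if $\tau\ge0$.
\end{enumerate}
\end{corollary}

The second main result of \cite{RY} is about metric measure spaces. It states that if $X$ satisfies the linear Brunn-Minkowski inequality and $Y$ satisfies the one with exponent $q\ge-1$, denoted $\BM(q)$, then under mild assumptions on the measures $X\times Y$ satisfies $\BM(q/(1+q))$. Here too the measure on the fibers may be allowed to vary, and moreover neither factor needs a linear inequality. The terminology is explained in Section \ref{s:background}.

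\begin{teor}\label{t:skew}
Let $(X,d_X,\mu_X)$ be a $\sigma$-finite metric measure space satisfying $\BM(p)$, with $-1\le p<\infty$. Let $(\nu_x)_{x\in X}$ be a $q$-concave family of measures on a metric space $Y$, with $-p\le q\le\infty$. Then any skew product of $\mu_X$ and $(\nu_x)$ satisfies $\BM\bigl(pq/(p+q)\bigr)$ on $X\times Y$.
\end{teor}

In particular, a product of $\sigma$-finite spaces satisfying $\BM(1/n)$ and $\BM(1/m)$ satisfies $\BM(1/(n+m))$. The key step here is a lifting principle due in substance to Malliaris, Melbourne, Roberto and Roysdon \cite{MMRR}, and Theorem \ref{t:skew} should be regarded as an application of their idea.

For $\gamma_n$ itself Theorem \ref{t:main} says nothing new. In that case, however, the coordinate hyperplanes can be replaced by much more general arrangements, at least for convex sets.

\begin{teor}\label{t:frames}
Let $\theta_1,\dots,\theta_m\in\R^n$ be unit vectors and let $c_1,\dots,c_m>0$ satisfy
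\begin{equation}\label{e:frame}
\sum_{i=1}^mc_i\,\theta_i\otimes\theta_i=I.
\end{equation}
Let $K,L\subset\R^n$ be non-empty convex sets with $K|\theta_i^\perp\subset K$ and $L|\theta_i^\perp\subset L$ for all $i$. Then, for every $\la\in(0,1)$,
\[
\gamma_n\bigl((1-\la)K+\la L\bigr)^{1/n}\ge(1-\la)\gamma_n(K)^{1/n}+\la\gamma_n(L)^{1/n}.
\]
\end{teor}

An orthonormal basis gives back the Gaussian case of Theorem \ref{t:RY} for convex sets. In contrast to \cite{BK,EM,MNT}, no symmetry or barycenter condition is imposed (see Example \ref{ex:hexagon}).

Section \ref{s:background} fixes conventions and contains a one-dimensional lemma. Theorem \ref{t:skew} is proved in Section \ref{s:skew}. Section \ref{s:Rn} contains the proofs of Theorem \ref{t:main}, in a functional form, and of Corollary \ref{c:examples}, followed by a discussion of the hypotheses. The Gaussian measure is treated in Section \ref{s:gauss}.

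\section{Background material and auxiliary results}\label{s:background}

\subsection{Means}
For $a,b>0$ and $\la\in(0,1)$ put $M_p(a,b)=((1-\la)a^p+\la b^p)^{1/p}$; we omit $\la$ from the notation. The cases $p=0,\pm\infty$ and infinite arguments are understood as limits, and $M_p(a,b)=0$ if $a=0$ or $b=0$. H\"older's inequality (see \cite[Lemma~10.1]{G}) gives
\begin{equation}\label{e:Holder}
M_p(a,b)\,M_q(a',b')\ge M_{pq/(p+q)}(aa',bb')\qquad\text{if }p+q\ge0.
\end{equation}
Here and elsewhere, $pq/(p+q)$ means $0$ if $p=q=0$, $-\infty$ if $p=-q\ne0$, and $p$ if $q=\infty$.

\subsection{The operation and the measure}
Following \cite{RY}, for subsets $A,B$ of a metric space $(X,d)$ we let $(1-\la)A\star\la B$ be the set of all $z$ such that
\[
d(z,a)=\la\,d(a,b)\quad\text{and}\quad d(z,b)=(1-\la)\,d(a,b)
\]
for some $a\in A$, $b\in B$. A metric measure space is a metric space with a complete measure $\mu$. It satisfies $\BM(p)$ if $\mu(C)\ge M_p(\mu(A),\mu(B))$ for all $\la\in(0,1)$ and all measurable $A,B,C$ with $C\supset(1-\la)A\star\la B$.

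The product $X\times Y$ carries the distance $(d_X^2+d_Y^2)^{1/2}$. For $E\subset X\times Y$ we write $E(x)=\{w\in Y:(x,w)\in E\}$. It follows directly from the definitions that, if $C\supset(1-\la)A\star\la B$ in $X\times Y$, then
\begin{equation}\label{e:sections}
C(z)\supset(1-\la)A(x)\star\la B(y)\qquad\text{for all }z\in(1-\la)\{x\}\star\la\{y\}.
\end{equation}

\begin{definition}
A family $(\nu_x)_{x\in X}$ of measures on a common $\sigma$-algebra of $Y$ is \emph{$q$-concave} if
\[
\nu_z(C)\ge M_q\bigl(\nu_x(A),\nu_y(B)\bigr)
\]
whenever $\la\in(0,1)$, $z\in(1-\la)\{x\}\star\la\{y\}$, and $A,B,C\subset Y$ are measurable with $C\supset(1-\la)A\star\la B$.

A measure $\mu$ on $X\times Y$ is a \emph{skew product} of $\mu_X$ and $(\nu_x)$ if, for each $\mu$-measurable $E$, almost every section $E(x)$ is measurable, the function $x\mapsto\nu_x(E(x))$ is $\mu_X$-measurable, and its integral is $\mu(E)$.
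\end{definition}

A constant family $\nu_x=\mu_Y$ is $q$-concave exactly when $Y$ satisfies $\BM(q)$. By the Fubini-Tonelli theorem, the completed product of two $\sigma$-finite measures is a skew product.

\subsection{A one-dimensional inequality with three weights}
When the three weights below coincide, the next lemma is the basic step of \cite{LMNZ,RY} (see also \cite{CSY}), and we use the same level set argument. The point is that they may be different.

\begin{lema}\label{l:three}
Let $\la\in(0,1)$ and $-1\le\alpha\le\infty$. Let $w_0,w_1,w:\R\longrightarrow[0,1]$, $F,G:\R\longrightarrow\R_{\ge0}$ and $H:\R\longrightarrow[0,\infty]$ be Borel functions, with $F,G$ integrable. Assume that $w_0(0)=w_1(0)=1$, $F\le F(0)$, $G\le G(0)$, and that for all $s,t\in\R$
\begin{align*}
w\bigl((1-\la)s+\la t\bigr)&\ge\min\{w_0(s),w_1(t)\},\\
H\bigl((1-\la)s+\la t\bigr)&\ge M_\alpha\bigl(F(s),G(t)\bigr).
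\end{align*}
Then
\[
\int_\R Hw\ge M_{\alpha/(1+\alpha)}\Bigl(\int_\R Fw_0,\int_\R Gw_1\Bigr).
\]
\end{lema}

\begin{proof}
We may suppose that both integrals on the right are positive, so that $m=M_\alpha(F(0),G(0))>0$. For $r,\tau\in(0,1)$ consider
\begin{gather*}
E_0=\{w_0>r,\ F>\tau F(0)\},\qquad E_1=\{w_1>r,\ G>\tau G(0)\},\\
E=\{w>r,\ H\ge\tau m\}.
\end{gather*}
The first two sets contain $0$, hence are non-empty, and $E\supset(1-\la)E_0+\la E_1$. By the Brunn-Minkowski inequality on the line,
\[
\vol_1(E)\ge(1-\la)\vol_1(E_0)+\la\vol_1(E_1).
\]
Integrating over $(r,\tau)\in(0,1)^2$, we find
\[
\frac1m\int_\R Hw\ge\int_\R w\min\{H/m,1\}\ge\frac{1-\la}{F(0)}\int_\R Fw_0+\frac{\la}{G(0)}\int_\R Gw_1.
\]
Now multiply by $m$ and apply \eqref{e:Holder} with the exponents $1$ and $\alpha$.
\end{proof}

\section{Brunn-Minkowski inequalities in skew product spaces}\label{s:skew}

The following lemma is the lifting principle of \cite{MMRR}; see \cite{Hi} for $p=q=0$, and also \cite{vH}. We include a proof in the form that we need, where intermediate points are not unique.

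\begin{lema}\label{l:lift}
Let $(X,d,\mu)$ be $\sigma$-finite and satisfy $\BM(p)$, with $-1\le p<\infty$, and let $q\ge-p$ and $\la\in(0,1)$. If $f,g,h:X\longrightarrow[0,\infty]$ are measurable and $h(z)\ge M_q(f(x),g(y))$ whenever $z\in(1-\la)\{x\}\star\la\{y\}$, then
\[
\int_Xh\dd\mu\ge M_{pq/(p+q)}\Bigl(\int_Xf\dd\mu,\int_Xg\dd\mu\Bigr).
\]
\end{lema}

\begin{proof}
By monotone convergence we may take $f,g$ bounded, vanishing outside a set of finite measure, and with positive integrals $I,J$. Put $r=pq/(p+q)$. Since $M_p(1/a,1/b)=1/M_{-p}(a,b)$, inequality \eqref{e:Holder} gives
\[
M_q\bigl(f(x),g(y)\bigr)\ge M_r(I,J)\,M_{-p}\bigl(f(x)/I,g(y)/J\bigr).
\]
After rescaling $f,g,h$, it therefore suffices to prove $\int_X h\dd\mu\ge1$ when $q=-p$ and $I=J=1$.

Define $S,T:(0,1)\longrightarrow(0,\infty)$ by
\[
\int_0^{S(\tau)}\mu(\{f>s\})\dd s=\tau=\int_0^{T(\tau)}\mu(\{g>t\})\dd t.
\]
These functions are increasing and convex, hence locally Lipschitz. Outside a countable set, $1/S'=\mu(\{f>S\})$ and $1/T'=\mu(\{g>T\})$. The function $m=M_{-p}(S,T)$ is also increasing and locally Lipschitz. As $-p\le1$, the mean $M_{-p}$ is concave and homogeneous, and so superadditive. Thus $m'\ge M_{-p}(S',T')$ almost everywhere.

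The set $\{h\ge m(\tau)\}$ contains $(1-\la)\{f>S(\tau)\}\star\la\{g>T(\tau)\}$. Hence, for almost every $\tau$,
\[
\mu(\{h\ge m(\tau)\})\ge M_p\Bigl(\frac1{S'(\tau)},\frac1{T'(\tau)}\Bigr)\ge\frac1{m'(\tau)}.
\]
Consequently $\int_Xh\dd\mu\ge\int_0^1\mu(\{h\ge m(\tau)\})\,m'(\tau)\dd\tau\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:skew}]
Let $A,B,C\subset X\times Y$ be measurable with $C\supset(1-\la)A\star\la B$. Choose a null set $N\subset X$ outside which all their sections are measurable. For $x\notin N$ put
\[
f(x)=\nu_x(A(x)),\qquad g(x)=\nu_x(B(x)),\qquad h(x)=\nu_x(C(x)),
\]
and on $N$ put $f=g=0$ and $h=\infty$. By \eqref{e:sections} and the $q$-concavity of the family, Lemma \ref{l:lift} applies. The integrals of $f,g,h$ are the measures of $A,B,C$.
\end{proof}

\section{Brunn-Minkowski inequalities for non-product measures on $\R^n$}\label{s:Rn}

We deduce Theorem \ref{t:main} from a Borell-Brascamp-Lieb type inequality.

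\begin{teor}\label{t:BBL}
Let $\mu$ have a conditionally quasi-concave density on $\R^n$, and let $\la\in(0,1)$ and $-1/n\le\alpha\le\infty$. Let $f,g,h:\R^n\longrightarrow\R_{\ge0}$ be Borel functions, with $f,g$ weakly unconditional and $\mu$-integrable, such that
\[
h\bigl((1-\la)x+\la y\bigr)\ge M_\alpha\bigl(f(x),g(y)\bigr)\quad\text{for all }x,y\in\R^n.
\]
Then
\[
\int_{\R^n}h\dd\mu\ge M_{\alpha/(1+n\alpha)}\Bigl(\int_{\R^n}f\dd\mu,\int_{\R^n}g\dd\mu\Bigr).
\]
\end{teor}

\begin{proof}
We may take $c=1$ in Definition \ref{d:cqc}. The functions $\min\{f,N\}\chi_{[-N,N]^n}$ are weakly unconditional and increase to $f$, so we may also assume that $f$ and $g$ are bounded with bounded support. Put $f_n=f$ and, for $k=n,\dots,1$,
\[
f_{k-1}(x')=\int_\R f_k(x',t)\,\psi_k(x',t)\dd t,\qquad x'\in\R^{k-1}.
\]
Define $g_k$ and $h_k$ in the same way. The numbers $f_0,g_0,h_0$ are the three integrals in the statement. By condition ii) and induction, all $f_k$ and $g_k$ are weakly unconditional. They are also Borel and bounded, with bounded support.

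Let $\alpha_k=\alpha/(1+(n-k)\alpha)$, so that $\alpha_k\ge-1/k$ and $\alpha_{k-1}=\alpha_k/(1+\alpha_k)$ for $k\ge1$. We claim that
\begin{equation}\label{e:induction}
h_k\bigl((1-\la)x+\la y\bigr)\ge M_{\alpha_k}\bigl(f_k(x),g_k(y)\bigr)\quad\text{for all }x,y\in\R^k.
\end{equation}
For $k=n$ this is the hypothesis, and for $k=0$ it is the conclusion.

Assume \eqref{e:induction} for some $k\ge1$. Take $x',y'\in\R^{k-1}$ with $f_{k-1}(x')g_{k-1}(y')>0$, the other case being trivial. Let $z'=(1-\la)x'+\la y'$ and
\[
w_0=\psi_k(x',\cdot),\qquad w_1=\psi_k(y',\cdot),\qquad w=\psi_k(z',\cdot).
\]
Neither $w_0$ nor $w_1$ vanishes identically, so ii) and iii) force $w_0(0)=w_1(0)=1$. By i), $w((1-\la)s+\la t)\ge\min\{w_0(s),w_1(t)\}$. Finally, $F=f_k(x',\cdot)$ and $G=g_k(y',\cdot)$ attain their maxima at $0$. Lemma \ref{l:three}, with $H=h_k(z',\cdot)$ and the exponent $\alpha_k$, now gives \eqref{e:induction} for $k-1$.
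\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The union of a compact subset of $A$ with its projections onto all coordinate subspaces is a compact weakly unconditional subset of $A$, and likewise for $B$. By inner regularity we may thus assume that $A$ and $B$ are compact. If $\mu(A)\mu(B)>0$, apply Theorem \ref{t:BBL} with $\alpha=\infty$ to the characteristic functions of $A$, $B$ and $(1-\la)A+\la B$.

Suppose instead that, say, $\mu(B)=0$. Each $\psi_k$ is quasi-concave and maximal at the origin, so the density satisfies $\phi((1-\la)x)\ge\phi(x)$. Since $0\in B$,
\[
\mu\bigl((1-\la)A+\la B\bigr)\ge\mu\bigl((1-\la)A\bigr)\ge(1-\la)^n\mu(A).\qedhere
\]
\end{proof}

We next give a sufficient condition for conditional quasi-concavity that involves no factorization and no ordering of the variables. A set $D\subset\R^n_{\ge0}$ is \emph{down-closed} if $y\in D$ and $0\le y'\le y$ (coordinatewise) imply $y'\in D$.

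\begin{prop}\label{p:criterion}
Let $D\subset\R_{\ge0}^n$ be non-empty, convex, relatively open and down-closed, and let $U\in C^1(D)$. Assume that, for each $k$, either $\partial_kU\equiv0$, or $\partial_kU>0$ and $1/\partial_kU$ is concave on $D$ and non-increasing in each variable. Let $v_i:\R\longrightarrow\R_{\ge0}$ be convex with $v_i(0)=0$, and write $v(x)=(v_1(x_1),\dots,v_n(x_n))$. Then the function
\[
\phi(x)=\begin{cases}e^{-U(v(x))}&\text{if }v(x)\in D,\\0&\text{otherwise}\end{cases}
\]
is conditionally quasi-concave.
\end{prop}

\begin{proof}
On $D_k=\{y\in\R^k:(y,0)\in D\}$, with $y=(y',y_k)$, define
\[
E_k(y)=U(y',y_k,0,\dots,0)-U(y',0,0,\dots,0)=\int_0^{y_k}\partial_kU(y',s,0,\dots,0)\dd s.
\]
This function is non-negative, non-decreasing in each variable, and zero for $y_k=0$. We show that its sublevel sets are convex.

This is clear if $\partial_kU\equiv0$. Otherwise let $\omega(y)=1/\partial_kU(y,0)$, take $(y',a),(w',b)\in D_k$, and put $r_0=E_k(y',a)$ and $r_1=E_k(w',b)$. Define $C^1$ functions $a(t),b(t)$ on $[0,1]$ by
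\[
E_k(y',a(t))=tr_0,\qquad E_k(w',b(t))=tr_1.
\]
They run from $0$ to $a$ and $b$, and satisfy $\dot a=r_0\,\omega(y',a(t))$ and $\dot b=r_1\,\omega(w',b(t))$. Let $z'=(1-\la)y'+\la w'$ and $c(t)=(1-\la)a(t)+\la b(t)$. The concavity of $\omega$ gives $\dot c\le\max\{r_0,r_1\}\,\omega(z',c(t))$, that is,
\[
\frac{\mathrm d}{\mathrm dt}E_k(z',c(t))\le\max\{r_0,r_1\}.
\]
Integrating over $[0,1]$ yields $E_k(z',(1-\la)a+\la b)\le\max\{r_0,r_1\}$, as required.

For $x\in\R^k$ let $y=(v_1(x_1),\dots,v_k(x_k))$. Set $\psi_k(x)=e^{-E_k(y)}$ if $y\in D_k$, and $\psi_k(x)=0$ otherwise. The product telescopes, so $\phi=e^{-U(0)}\psi_1\cdots\psi_n$, and condition iii) is evident. For $r\in[0,1)$, the set $\{\psi_k>r\}$ is the preimage under $x\mapsto y$ of a convex down-closed set. It is convex because the $v_i$ are convex, and weakly unconditional because $v_i\ge0=v_i(0)$. This proves i) and ii).
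\end{proof}

For the negative results we use a necessary condition, which says roughly that the density cannot favor two coordinates being large together.

\begin{prop}\label{p:necessary}
Let $n\ge2$ and let $\mu$ have a positive continuous density $\phi$. If \eqref{e:BM} holds for all $\la\in(0,1)$ and all non-empty compact weakly unconditional sets, then for every $x=se_1+te_2$ with $s,t>0$,
\begin{equation}\label{e:necessary}
\bigl(\phi(x)+\phi(se_1)\bigr)\bigl(\phi(x)+\phi(te_2)\bigr)\ge\phi(x)\phi(0).
\end{equation}
\end{prop}

\begin{proof}
Given $\varepsilon,\delta,\rho_1,\dots,\rho_n>0$, take
\[
A=\prod_{i=1}^n\bigl(\{0\}\cup[x_i,x_i+\varepsilon]\bigr),\qquad B=\prod_{i=1}^n[0,\varepsilon\delta\rho_i/\la].
\]
Then $(1-\la)A+\la B$ is the product of the sets
\[
[0,\varepsilon\delta\rho_i]\cup\bigl((1-\la)x_i+[0,\varepsilon(1-\la+\delta\rho_i)]\bigr).
\]
For small $\varepsilon$ the two intervals are disjoint if $i\le2$, while for $i>2$ the second contains the first. Divide \eqref{e:BM} by $\varepsilon$, let $\varepsilon\to0$, and then let $\la\to0$. We obtain
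\[
R(\delta)^{1/n}\ge\phi(x)^{1/n}+\delta\,(\phi(0)\rho_1\cdots\rho_n)^{1/n},
\]
where $R$ is a polynomial with $R(0)=\phi(x)$ and $R'(0)=\sum_i\rho_ik_i$. Here
\[
k_1=\phi(x)+\phi(te_2),\qquad k_2=\phi(x)+\phi(se_1),\qquad k_i=\phi(x)\ \text{ for }i>2.
\]
Choose $\rho_i=1/k_i$ and compare derivatives at $\delta=0$. The result is $k_1\cdots k_n\ge\phi(0)\phi(x)^{n-1}$, which is \eqref{e:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
i) Let $N(y)=I-\sum_iy_iP_i$, and let $D$ be the set of $y\in\R_{\ge0}^n$ for which $N(y)$ is positive definite. Put $U(y)=-\beta\log\det N(y)+\sum_ib_iy_i$. Writing $P_k=\sum_ja_j\otimes a_j$ with $a_j\ne0$, we have
\[
\partial_kU(y)=b_k+\beta\sum_j\esc{N(y)^{-1}a_j,a_j}.
\]
By the Cauchy-Schwarz inequality,
\[
\esc{N(y)^{-1}a_j,a_j}^{-1}=\min\{\esc{N(y)w,w}:\esc{w,a_j}=1\},
\]
and this function of $y$ is concave and non-increasing in each variable. Both properties pass from positive functions $\omega_j$ to
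\[
\Bigl(\sum_j1/\omega_j\Bigr)^{-1}=\min\Bigl\{\sum_jt_j^2\omega_j:\sum_jt_j=1\Bigr\}.
\]
So Proposition \ref{p:criterion} and Theorem \ref{t:main} apply.

ii) For $\tau\ge0$ use i) with $m=1$ and $v_i(t)=|t|^p$. Take $P_i=\tau$, $\beta=1/\tau$, $b_i=0$ if $\tau>0$, and $P_i=0$, $b_i=1$ if $\tau=0$. For $\tau=-\sigma<0$, condition \eqref{e:necessary} with $s=t$ would imply
\[
4(1+\sigma t^p)^{-2/\sigma}\ge(1+2\sigma t^p)^{-1/\sigma},
\]
which is false for large $t$.
\end{proof}

Likewise, \eqref{e:necessary} fails for $e^{-|x|^p}$ when $0<p<2$, since $4e^{-2t^p}<e^{-2^{p/2}t^p}$ for large $t$. Thus the theorem of \cite{CR} does not extend to weakly unconditional sets. The next two examples show that neither iii) nor i) can be dropped from Definition \ref{d:cqc}, even for squares in the plane. In both, $\psi_1=1$ and $\psi_2=\phi$.

\begin{example}\label{ex:squares}
The density $\phi=e^{-\|x\|_\infty}$ on $\R^2$ is unconditional and log-concave, so i) and ii) hold. Let $Z(s)=\mu([-s,1]^2)$ for $s\in[0,1]$. Integration over the four quadrants gives
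\[
Z(s)=Z_0+2Z_1s+s^2+O(s^3),\qquad Z_0=2-4/e,\quad Z_1=1-1/e.
\]
The coefficient of $s^2$ in $\sqrt{Z(s)}$ has the sign of $Z_0-Z_1^2=1-2/e-1/e^2>0$. Hence $\sqrt Z$ is not concave, and \eqref{e:BM} fails for two of these weakly unconditional squares.
\end{example}

\begin{example}
The characteristic function $\phi$ of the cross $\{\min(|x_1|,|x_2|)\le1\}$ satisfies ii) and iii). The squares $A=[0,3]\times[-1,2]$ and $B=[-1,2]\times[0,3]$ both have measure $7$, whereas $(A+B)/2=[-1/2,5/2]^2$ has measure $27/4$.
\end{example}

\begin{remark}
Theorem \ref{t:main} is not a complete answer to Question \ref{q}, since its new densities all vanish somewhere. Indeed, suppose that $\phi>0$ everywhere. Then the right endpoint of the interval $\{t:\psi_k(x',t)>r\}$ is a concave function of $x'\in\R^{k-1}$ with values in $[0,\infty]$, and is therefore constant. The left endpoint is constant for the same reason, so $\mu$ is a product measure. In particular, we do not know whether \eqref{e:BM} holds for weakly unconditional sets and the density $e^{-|x|^p}$ with $p>2$.
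\end{remark}

\section{Other classes of sets in Gauss space}\label{s:gauss}

In this section a convex body is a compact convex set with non-empty interior, and $\|\cdot\|$ is the Hilbert-Schmidt norm. We rely on a criterion of Kolesnikov and Livshyts, based on the work of Kolesnikov and Milman \cite{KM}. It is \cite[Lemma~2.3]{KL}, applied to the family $\{K_t\}$.

\begin{theorem}[\cite{KL}]\label{t:KL}
Let $K,L$ be convex bodies of class $C^\infty_+$, let $K_t=(1-t)K+tL$, and let $q>0$. Assume that
\[
\int_{K_t}\bigl(\|\nabla^2u\|^2+|\nabla u|^2\bigr)\dd\gamma_n\ge q\,\gamma_n(K_t)
\]
for all $t\in[0,1]$ and all $u\in C^2(K_t)$ with $\Delta u-\esc{x,\nabla u}=1$. Then $\gamma_n(K_t)^q\ge(1-t)\gamma_n(K)^q+t\gamma_n(L)^q$ for all $t\in[0,1]$.
\end{theorem}

To verify the hypothesis we subtract a multiple of the identity from $\nabla^2u$, as in \cite{EM}. The Poincar\'e inequality used there requires symmetry, and we replace it by an exact identity on chords.

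\begin{lema}\label{l:local}
Assume \eqref{e:frame}. Let $K\subset K'$ be convex bodies with $K|\theta_i^\perp\subset K$ for all $i$, and let $\delta\ge0$ satisfy $\int_{K'\setminus K}|x|^2\dd\gamma_n\le\delta\,\gamma_n(K')$. If $u\in C^2(K')$ and $\Delta u-\esc{x,\nabla u}=1$, then
\[
\int_{K'}\bigl(\|\nabla^2u\|^2+|\nabla u|^2\bigr)\dd\gamma_n\ge\frac{\gamma_n(K')}{n+\delta}.
\]
\end{lema}

\begin{proof}
Let $a=1/(n+\delta)$, and write $\partial_i$ for the derivative in the direction $\theta_i$. By \eqref{e:frame}, every symmetric matrix $S$ satisfies $\|S\|^2=\sum_ic_i|S\theta_i|^2\ge\sum_ic_i\esc{S\theta_i,\theta_i}^2$. Using the equation for $u$ and then \eqref{e:frame}, we get
\begin{equation}\label{e:pointwise}
\begin{split}
\|\nabla^2u\|^2+|\nabla u|^2-2a+na^2&=\|\nabla^2u-aI\|^2+2a\esc{x,\nabla u}+|\nabla u|^2\\
&\ge\sum_{i=1}^mc_iQ_i,
\end{split}
\end{equation}
where $Q_i=(\partial_i^2u-a)^2+2a\esc{x,\theta_i}\partial_iu+(\partial_iu)^2$.

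Fix $i$ and a chord $\{x'+t\theta_i:t_0\le t\le t_1\}$ of $K'$, with $x'\in\theta_i^\perp$. Put $w(t)=\partial_iu(x'+t\theta_i)$. Along the chord,
\[
Q_i=(w'-a)^2+2atw+w^2=(w'-tw-a)^2+e^{t^2/2}\bigl(tw^2e^{-t^2/2}\bigr)'.
\]
If the chord meets $K$, then $x'\in K$, and so $t_0\le0\le t_1$. Hence
\[
\int_{t_0}^{t_1}Q_i\,e^{-t^2/2}\dd t\ge\Bigl[tw^2e^{-t^2/2}\Bigr]_{t_0}^{t_1}\ge0.
\]
Otherwise the chord lies in $K'\setminus K$, and we just use $Q_i\ge(w+at)^2-a^2t^2\ge-a^2t^2$. Integration over $x'$ gives
\[
\int_{K'}Q_i\dd\gamma_n\ge-a^2\int_{K'\setminus K}\esc{x,\theta_i}^2\dd\gamma_n.
\]
By \eqref{e:frame} and \eqref{e:pointwise}, the integral in the statement is at least $(2a-na^2-\delta a^2)\gamma_n(K')=a\,\gamma_n(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frames}]
Suppose first that $K,L$ are convex bodies with the origin in their interiors. Given $\varepsilon>0$, choose bodies $K',L'$ of class $C^\infty_+$ with $K\subset K'\subset(1+\varepsilon)K$ and $L\subset L'\subset(1+\varepsilon)L$ (see \cite[Section~3.4]{Sch}). The combinations $K_t=(1-t)K+tL$ and $K'_t=(1-t)K'+tL'$ satisfy
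\[
K_t\subset K_t'\subset(1+\varepsilon)K_t,\qquad K_t|\theta_i^\perp\subset K_t.
\]
All the $K_t$ lie between two fixed balls centered at the origin. Therefore
\[
\delta=\sup_{t\in[0,1]}\frac1{\gamma_n(K'_t)}\int_{K'_t\setminus K_t}|x|^2\dd\gamma_n
\]
tends to $0$ with $\varepsilon$. Lemma \ref{l:local} and Theorem \ref{t:KL} give, with $q=1/(n+\delta)$,
\[
\gamma_n\bigl((1+\varepsilon)K_\la\bigr)^q\ge\gamma_n(K'_\la)^q\ge(1-\la)\gamma_n(K)^q+\la\gamma_n(L)^q,
\]
and we let $\varepsilon\to0$.

In general, apply this to $\mathrm{cl}(K\cap R\B)+\rho\B$ and $\mathrm{cl}(L\cap R\B)+\rho\B$, for $R$ large and $\rho>0$. These bodies satisfy the same hypotheses, and their combination is contained in $\mathrm{cl}((1-\la)K+\la L)+\rho\B$. Since the boundary of a convex set is null, the result follows on letting $\rho\to0$ and $R\to\infty$.
\end{proof}

\begin{example}\label{ex:hexagon}
Under \eqref{e:frame}, Theorem \ref{t:frames} applies to all convex subsets of $\B$ that contain the sections $\B\cap\theta_i^\perp$.

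For a polygonal example, let $v_j=(\cos(j\pi/3),\sin(j\pi/3))$ and
\[
P=\{x\in\R^2:\esc{x,v_j}\le h_j,\ j=1,\dots,6\},\qquad1<h_j<2.
\]
Each point $h_jv_j$ lies in $P$, so $P$ contains its projections onto the three lines $\R v_j$. The unit normals of these lines satisfy \eqref{e:frame} with $c_i=2/3$. Any two such hexagons thus satisfy the Gaussian Brunn-Minkowski inequality.

For generic $h_j$, no two vertices of $P$ are collinear with the origin. If a line $\ell$ through the origin satisfies $P|\ell\subset P$, then $P$ has supporting lines orthogonal to $\ell$ at both ends of $P\cap\ell$. One of these ends is not a vertex, so $\ell$ is one of the lines $\R v_j$. No two of those are orthogonal. Hence $P$ is neither origin-symmetric nor weakly unconditional with respect to any orthonormal basis.
\end{example}

We do not know whether convexity can be removed from Theorem \ref{t:frames}, as it can for an orthonormal basis.

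\end{document}
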